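\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gs}{\gamma_{\mathrm{cp}}^{\mathrm{s}}}
\newcommand{\gst}{\gamma_{\mathrm{cp}}^{\mathrm{st}}}
\newcommand{\gcp}[1]{\gamma_{\mathrm{cp}}^{#1}}
\newcommand{\nab}{_{\mathrm{nab}}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title[Solvable conjugate factorizations]{The minimal length of a solvable conjugate factorization of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

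\begin{abstract}
We determine asymptotically the least number of conjugates of a solvable subgroup whose product is a given finite group $G$. It is $(3/\log_2 24+o(1))\log_2 a$, where $a$ is the largest degree of an alternating composition factor of $G$, and it is bounded if $a$ is bounded. First we factorize symmetric groups with the efficiency allowed by counting; in particular, $S_n$ is a product of $(1+o(1))\log_2 n$ Sylow $2$-subgroups. Then we show that the composition factors of a group can all be factorized simultaneously. Finally, we deduce that every finite group $G$ is a product of $1+O(\log|G:C|)$ conjugates of some nilpotent subgroup $C$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shortest ways of writing a finite group as a product of conjugates of a solvable or nilpotent subgroup, a problem introduced by Garonzi, Levy, Mar\'oti and Simion \cite{GLMS}. Following them, we call an equality $G=A_1\cdots A_k$, in which every $A_i$ is conjugate to $A\le G$, a cp-factorization of $G$ by $A$ of length $k$. All groups are finite, and $\log$ means $\log_2$.

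\begin{definition}
For $A\le G$ let $\gcp{A}(G)$ be the least length of a cp-factorization of $G$ by $A$, or $\infty$ if there is none, and set
\[
\gs(G):=\min\{\gcp{A}(G)\mid A\le G\text{ is solvable}\}.
\]
Let $a(G)$ be the largest $n\ge5$ for which $A_n$ is a composition factor of $G$, with $a(G):=4$ if there is no such $n$.
\end{definition}

Every non-solvable group is a product of three conjugates of a proper subgroup \cite{CGLMS}, but that subgroup need not be solvable. For solvable factors and non-solvable $G$, it is proved in \cite[Theorem 1.3]{GLMS} that
\begin{equation}\label{eq:old}
\gs(G)\le 1+5.17\,(\log\log|G|\nab)^2,
\end{equation}
where $|G|\nab$ is the product of the orders of the non-abelian composition factors. The proof adds up contributions from the terms of a normal series, and the journal version of \cite{GLMS} gives a bound which, for a large class of groups, is linear in the non-solvable length. For simple groups, the conjecture of Liebeck, Nikolov and Shalev \cite{LNS}, now proved by Gill, Lifshitz, Pyber and Szab\'o \cite{GLPS} and Lifshitz \cite{Lif}, determines $\gcp{A}(G)$ up to an unspecified constant factor. We know of no improvement of the order of magnitude in \eqref{eq:old} for general groups.

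Our main result shows that the non-solvable length plays no role, and it finds the leading term of $\gs(G)$ for every $G$. Set
\[
\kappa:=3/\log 24=0.6543\ldots
\]
Throughout, the Tits group is counted as sporadic and not as a group of Lie type.

\begin{theorem}\label{Th_main}
There is a universal constant $c_1$ such that for every finite group $G$, with $a:=a(G)$,
\[
\kappa\log a-1<\gs(G)\le\kappa\log a+c_1\frac{\log a}{\log\log a}.
\]
The lower bound holds for the length of any factorization of $G$ into solvable subgroups, conjugate or not. If $G$ is non-solvable and all its non-abelian composition factors are of Lie type, then $\gs(G)=3$.
\end{theorem}

Thus $\gs$ is bounded on a class of groups if and only if $a(G)$ is bounded on it. Since $a(G)\le\log|G|\nab$ for non-solvable $G$, and $\log\log|A_n|=(1+o(1))\log n$, we obtain the optimal form of \eqref{eq:old}.

\begin{corollary}
As $|G|\nab\to\infty$ we have $\gs(G)\le(\kappa+o(1))\log\log|G|\nab$. Equality holds for the alternating groups.
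\end{corollary}

The constant $\kappa$ comes from factorizations of symmetric groups, constructed in Section \ref{Sect_sym}, which asymptotically meet the counting bound. The same construction applies to Sylow $2$-subgroups. Adapting an argument of Ab\'ert \cite{Ab}, the authors of \cite[Lemma 3.5]{GLMS} showed that $4\log n$ of these suffice for $S_n$ and $12\log n$ for $A_n$. When $n$ is a power of $2$, the Bene\v{s} network \cite{Be} gives $2\log n-1$ for $S_n$.

\begin{theorem}\label{Th_Sylow}
For $G=S_n$ or $A_n$, the least number of Sylow $2$-subgroups of $G$ whose product is $G$ equals $\log n+O(\log n/\log\log n)$.
\end{theorem}

Theorems \ref{Th_main} and \ref{Th_Sylow} are proved in Section \ref{Sect_solv}. We turn to nilpotent factors. By \cite[Corollary 1.5]{GLMS}, every $G$ has a nilpotent subgroup $C$ with $\gcp{C}(G)\le1+O(\log|G:C|\,(\log\log|G|)^2)$. In Section \ref{Sect_nil} we remove the last factor.

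\begin{theorem}\label{Th_nil}
There is a universal constant $c_2$ such that every finite group $G$ has a nilpotent subgroup $C$ with $\gcp{C}(G)\le1+c_2\log|G:C|$.
\end{theorem}

This is sharp up to the value of $c_2$. Indeed, in a dihedral group of order $2p$, with $p$ an odd prime, $C$ must have order $2$, so at least $1+\log|G:C|$ factors are needed.

Theorems \ref{Th_main} and \ref{Th_nil} use the classification of finite simple groups. We do not compute $c_1$ or $c_2$ (but see Remark \ref{Rem_explicit}), and we do not know whether $\gs(G)-\kappa\log a(G)$ is bounded.

\section{Factorizations of symmetric groups}\label{Sect_sym}

Permutations act on the right, and all implied constants are absolute. In this section $H\le S_d$ is a transitive group of degree $d\ge2$, and $h:=\frac1d\log|H|$. An \emph{$H$-layer} in $\Sym(\Omega)$ is a direct product of copies of the permutation group $H$ which act on pairwise disjoint $d$-subsets of $\Omega$ and fix all other points. An $H$-layer in $S_n$ has order at most $2^{hn}$, so about $(\log n)/h$ layers are needed to cover $S_n$. We show that this many suffice, with the help of a few $2$-subgroups.

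\begin{theorem}\label{Th_layers}
Let $n$ be larger than a suitable absolute constant, and suppose that $d\le\log n$ and $\frac12\le h\le2$. Then $S_n$ is a product of at most $(\log n)/h$ $H$-layers and $O(\log n/\log\log n)$ $2$-subgroups.
\end{theorem}

The proof has three steps. We first find a product of layers with $n^{(1-o(1))n}$ elements. We then enlarge it so that it covers $S_n$ up to errors of small support. Finally we show that all permutations of small support lie in one short product of $2$-subgroups.

\subsection{Large products of layers}

\begin{lemma}\label{Lem_Shearer}
Let $K\le\Sym(\Omega)$ be an $H$-layer with no fixed points, and let $\Lambda\subseteq\Omega$. At most $2^{h|\Lambda|}$ elements of $K$ take prescribed values on $\Omega\setminus\Lambda$.
\end{lemma}

\begin{proof}
We may assume $K=H$. Set $\Sigma:=\Omega\setminus\Lambda$ and let $H_{(\Sigma)}$ be its pointwise stabilizer. Shearer's inequality \cite{CGFS} says that if a family of sets of coordinates covers each coordinate $t$ times, then the entropies of the corresponding restrictions of a random vector add up to at least $t$ times its entropy. Apply it to a uniformly random element of $H$ and the family $(\Sigma g)_{g\in H}$. By transitivity $t=|H||\Sigma|/d$, and each restriction has entropy $\log|H:H_{(\Sigma)}|$. Hence $\log|H:H_{(\Sigma)}|\ge h|\Sigma|$, that is, $|H_{(\Sigma)}|\le2^{h|\Lambda|}$.
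\end{proof}

For a coloring $f$ of $\Omega$, let $S_f\le\Sym(\Omega)$ be the group of color-preserving permutations. The next lemma says that a random coloring almost separates the elements of a product of random layers. Its use of random colors is modeled on the random binning of Slepian and Wolf \cite{SW}.

\begin{lemma}\label{Lem_gadget}
Let $k,\ell$ be positive integers, and set
\[
m:=\lceil2^{hk}\rceil,\qquad N:=d\ell(2kd)^{2k\ell},\qquad \delta:=1+\ell\log(kd)+\tfrac2\ell\log m .
\]
If $|\Omega|=N$, then there are $H$-layers $K_1,\dots,K_k\le\Sym(\Omega)$ and a coloring $f:\Omega\to\mathbb Z/m\mathbb Z$ such that $K_1\cdots K_k$ meets at least $2^{N(hk-\delta)}$ right cosets of $S_f$.
\end{lemma}

\begin{proof}
Fix an $H$-layer $K$ with no fixed points, so that $|K|=2^{hN}$. Choose $y_1,\dots,y_k\in\Sym(\Omega)$ and $f$ uniformly and independently, and set $K_i:=K^{y_i}$. Let $F(y,f)\ge1$ be the number of $v\in K_1\times\dots\times K_k$ with $v_1\cdots v_k\in S_f$. The main point is to prove
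\begin{equation}\label{eq:F}
\E\log F(y,f)\le\delta N.
\end{equation}

Let $\Gamma$ be the bipartite graph whose vertices are the points of $\Omega$ and the pairs $(i,O)$, where $O$ is an orbit of $K_i$, with $(i,O)$ joined to the points of $O$. We call $(i,O)$ a block of index $i$. Put $\rho:=k\ell$. A point is \emph{bad} if the edges of some closed walk of length at most $2\rho$ starting at that point contain a cycle. Let $b$ be the number of bad points.

A cycle of length $2r\le2\rho$ is given by distinct points $z_1,\dots,z_r$ and indices $i_1,\dots,i_r$ with $i_s\ne i_{s+1}$, such that $z_s$ and $z_{s+1}$ lie in one orbit of $K_{i_s}$ (subscripts modulo $r$). For each $i$, the pairs $\{z_s,z_{s+1}\}$ with $i_s=i$ are disjoint. If we reveal their images under $y_i^{-1}$ one point at a time, then each pair falls in one orbit of $K$ with conditional probability at most $d/(N-r)\le2d/N$. So the expected number of cycles of length $2r$ is at most $(2kd)^r$. At most $(kd)^\rho$ points lie within distance $2\rho$ of a given point, and therefore
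\begin{equation}\label{eq:bad}
\E\,b\le(kd)^\rho\sum_{r\le\rho}(2kd)^r\le(2kd)^{2\rho}\le N/\ell .
\end{equation}

Now fix $y$. Let $v\in K_1\times\dots\times K_k$ and $\sigma:=v_1\cdots v_k$. The \emph{route} of a point $x$ is the sequence $x,xv_1,xv_1v_2,\dots,x\sigma$, and a \emph{move} is a step of the route at which the point changes. A move at step $i$ passes through a block of index $i$. Thus a route defines a walk in $\Gamma$ of length at most $2k$ along which the indices strictly increase. Let $\Lambda(v)$ be the set of points which are bad or lie in a cycle of $\sigma$ of length greater than $\ell$.

We claim that the route of any $x\notin\Lambda(v)$ has fewer than $\ell$ moves. Let $j\le\ell$ be the length of the cycle of $\sigma$ through $x$. The routes of $x,x\sigma,\dots,x\sigma^{j-1}$ combine into a closed walk of length at most $2\rho$, whose edges form a tree because $x$ is not bad. Let $O_1,\dots,O_r$ be the successive blocks on the route of $x$. This route does not backtrack, so it is the path from $x$ to $x\sigma$ in the tree. The other $j-1$ routes lead back to $x$, so they visit $O_r,\dots,O_1$ in this order. The indices decrease along this list, so these $r$ visits belong to different routes. Hence $r\le j-1$, as claimed.

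Fix $\Lambda\subseteq\Omega$ and consider the $v$ with $\Lambda(v)=\Lambda$. By the claim, each point outside $\Lambda$ has at most $(kd)^\ell$ possible routes. These routes determine each $v_i$ on $N-|\Lambda|$ points, which leaves at most $2^{h|\Lambda|}$ choices for $v_i$ by Lemma \ref{Lem_Shearer}. As $2^{hk}\le m$, there are at most $(kd)^{\ell N}m^{|\Lambda|}$ such $v$. For each of them the number $\cyc(\sigma)$ of cycles of $\sigma$, including fixed points, is at most $N-|\Lambda|+b+N/\ell$. The probability over $f$ that $\sigma\in S_f$ is $m^{\cyc(\sigma)-N}$. Summing over $\Lambda$ gives
\[
\E_fF(y,f)\le2^N(kd)^{\ell N}m^{b+N/\ell}.
\]
Now \eqref{eq:F} follows from the concavity of the logarithm and \eqref{eq:bad}.

To finish, let $a\in K^k$ and put $u_i:=a_i^{y_i}$ and $p_i:=u_1\cdots u_{i-1}$. Let $F_a$ be the number of $u'\in K_1\times\dots\times K_k$ with $u_1'\cdots u_k'\in S_fu_1\cdots u_k$. The elements $v_i:=p_iu_i'u_i^{-1}p_i^{-1}$ satisfy $v_1\cdots v_k=u_1'\cdots u_k'(u_1\cdots u_k)^{-1}$. Hence $F_a=F(y',f)$, where $y_i':=y_ip_i^{-1}$. For fixed $a$, the element $p_i$ depends only on $y_1,\dots,y_{i-1}$, so $y'$ has the same distribution as $y$. By \eqref{eq:F} we can therefore choose $y$ and $f$ so that the average of $\log F_a$ over $a\in K^k$ is at most $\delta N$. The number of right cosets of $S_f$ which meet $K_1\cdots K_k$ is $\sum_a1/F_a$, and by the AM--GM inequality this is at least $|K|^k2^{-\delta N}$.
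\end{proof}

\begin{proposition}\label{Prop_large}
Assume the hypotheses of Theorem \ref{Th_layers} and put $\lambda:=\log n$. There is a product $X\subseteq S_n$ of at most $\lambda/h$ $H$-layers with $|X|\ge2^{-Dn}n!$, where $D=O(\lambda^{3/4}\log\lambda)$.
\end{proposition}

\begin{proof}
Use the notation of Lemma \ref{Lem_gadget}. We first prove by induction on $R\ge0$ that if $Nm^R$ divides $n'$, then some product of $Rk$ layers in $S_{n'}$ has at least $2^{n'R(hk-\delta)}$ elements. For $R=0$ take the empty product $\{1\}$.

For $R\ge1$, split the points into $n'/N$ copies of $\Omega$ and color the $j$-th copy by $f+j$. Since $m$ divides $n'/N$, every color class of the resulting coloring $\bar f$ has $n'/m$ points. Using $K_1,\dots,K_k$ on all copies in parallel, we get a product $Z$ of $k$ layers which meets at least $2^{n'(hk-\delta)}$ right cosets of $S_{\bar f}$. Using the induction hypothesis on all color classes in parallel, we get a product $Y\subseteq S_{\bar f}$ of $(R-1)k$ layers with $|Y|\ge2^{n'(R-1)(hk-\delta)}$. Then $YZ$ has the required size.

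Now take $\ell:=\lceil\lambda^{1/4}\rceil$ and $k:=\ell^2$, so that
\[
hk\le\log m\le hk+1,\qquad\delta=O(\lambda^{1/4}\log\lambda),\qquad\log N=O(\lambda^{3/4}\log\lambda).
\]
Let $R$ be maximal with $Nm^R\le n/\lambda$, and let $n'$ be the largest multiple of $Nm^R$ not exceeding $n$. Then $n'\ge(1-1/\lambda)n$ and $Rk\le\lambda/h$. In particular $R\le2\lambda^{1/2}$, and so
\[
R(hk-\delta)\ge R\log m-R(1+\delta)\ge\lambda-\log(Nm\lambda)-R(1+\delta)=\lambda-O(\lambda^{3/4}\log\lambda).
\]
Since $n!\le2^{n\lambda}$, the product constructed in $S_{n'}\le S_n$ is large enough.
\end{proof}

\subsection{From large sets to the whole group}

Let $\dist(g,g')$ be the number of points on which $g,g'\in S_n$ differ. This metric is invariant under left and right multiplication. Let $\mathcal B(t)$ be the set of permutations which move at most $t$ points.

\begin{lemma}\label{Lem_greedy}
Let $0<\eta\le1$, and let $X\subseteq S_n$ satisfy $|X|\ge2^{-Dn}n!$. There is a product $\Pi$ of at most $1+D/\eta^2$ $2$-subgroups such that the average of $\dist(g,X\Pi)$ over $g\in S_n$ is at most $6\eta n$.
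\end{lemma}

\begin{proof}
We build the factors of $\Pi$ in turn, each generated by disjoint transpositions, and write $Y$ for the current value of $X\Pi$. Suppose that some transposition $\tau$ is disjoint from the generators of the current factor and satisfies $|Y\cup Y\tau|\ge(1+\eta)|Y|$. Then we adjoin $\tau$ to that factor, which replaces $Y$ by $Y\cup Y\tau$. Once a factor has $\lceil\eta n\rceil$ generators we start a new one. A completed factor multiplies $|Y|$ by at least $(1+\eta)^{\eta n}\ge2^{\eta^2n}$, so at most $D/\eta^2$ factors are completed.

When the process stops, the support $\Sigma$ of the current factor has at most $2\eta n$ points, and $|Y\tau\setminus Y|<\eta|Y|$ for every transposition $\tau$ disjoint from $\Sigma$. For such $\tau$ define $\phi_\tau:Y\to Y$ by $\phi_\tau(y):=y\tau$ if $y\tau\in Y$, and $\phi_\tau(y):=y$ otherwise. This map is its own inverse, so it is a bijection.

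Let $g\in S_n$. Multiplying $g$ by at most $|\Sigma|$ transpositions, we obtain $g'$ which fixes $\Sigma$ pointwise, with $\dist(g,g')\le4\eta n$. Write $g'=\tau_1\cdots\tau_s$, where $s\le n$ and the $\tau_i$ are transpositions disjoint from $\Sigma$. Choose $y_0\in Y$ uniformly and set $y_i:=\phi_{\tau_i}(y_{i-1})$. Each $y_i$ is uniform on $Y$, so $y_i\ne y_{i-1}\tau_i$ with probability less than $\eta$. Also $\dist(y_s,y_0g')$ is at most twice the number of $i$ for which this happens. Hence $\E\dist(y_0g,Y)\le2\eta n+4\eta n$. Averaging over $g$ proves the lemma.
\end{proof}

The next lemma combines Maurey's concentration argument \cite{Ma} with the doubling argument of Erd\H{o}s and R\'enyi \cite{ER} and Babai and Erd\H{o}s \cite{BE}. Here and below we use the fact that every permutation is a product of two elements of order at most $2$, each of which preserves all its orbits.

\begin{lemma}\label{Lem_doubling}
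Let $n\ge2$ and $0<\eta\le1$. Suppose that the average of $\dist(g,Y)$ over $g\in S_n$ is at most $6\eta n$. Then $S_n=Y\,\mathcal B(7\eta n)\,\Pi'$ for some product $\Pi'$ of at most $2+2\log(8\eta^{-2}\ln n)$ $2$-subgroups.
\end{lemma}

\begin{proof}
Reveal the $n$ values of a uniformly random $g$ one at a time. Two outcomes of a given step lead to sets of permutations which differ by right multiplication by a transposition. So the Doob martingale of $\dist(g,Y)$ has increments of absolute value at most $2$. By Azuma's inequality, $\dist(g,Y)>7\eta n$ with probability at most $\exp(-\eta^2n/8)$. This bounds the density of the complement of $Y\mathcal B(7\eta n)$.

If a set $V$ has complement $Z$, of density $\zeta$, then $V\{1,w\}$ has complement $Z\cap Zw$, whose average density over $w\in S_n$ is $\zeta^2$. Moreover, $\{1,w\}$ lies in a product of two groups of order at most $2$. Thus two further $2$-subgroups suffice to square the density of the complement. If $2^j>8\eta^{-2}\ln n$, then after $j$ such steps the density is less than $n^{-n}$, and the complement is empty.
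\end{proof}

\subsection{Permutations of small support}

We use the three-stage decomposition from the theory of switching networks (see \cite{Be} or \cite[Lemma 4]{Ab}): every permutation of a finite set $A\times B$ has the form $\alpha\beta\alpha'$, where $\alpha$ and $\alpha'$ preserve the second coordinate and $\beta$ preserves the first.

\begin{lemma}\label{Lem_workspace}
Let $\Omega=\Omega_0\oplus E$ be an $\mathbb F_2$-space of dimension $\nu$, with $\dim E=s$ and $1\le s\le\nu/2$. The subgroup $\Sym(\Omega_0)$, which fixes $\Omega\setminus\Omega_0$ pointwise, lies in a product of at most $10\nu/s$ $2$-subgroups of $\Sym(\Omega)$.
\end{lemma}

\begin{proof}
Write $\Omega_0=V_1\oplus\dots\oplus V_t$, with $\dim V_i\le s$ and $t\le\nu/s$. Let $G_i\le\Sym(\Omega_0)$ consist of the permutations preserving every coset of $V_i$. Repeated use of the three-stage decomposition gives
\[
\Sym(\Omega_0)=G_1\cdots G_{t-1}G_tG_{t-1}\cdots G_1.
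\]
So it is enough to place each $G_i$ in a product of five $2$-subgroups.

Let $Q$ be the $2$-group of all maps $(x,z)\mapsto(x,z+\phi(x))$, where $\phi:\Omega_0\to E$ is an arbitrary function. Fix a linear injection $\iota:V_i\to E$. The transpositions which interchange $(x,\iota(v))$ and $(x+v,\iota(v))$, for $x\in\Omega_0$ and $0\ne v\in V_i$, are pairwise equal or disjoint, so they generate a $2$-group $P$. Suppose $\sigma\in G_i$ and $\sigma^2=1$, and let $q\in Q$ correspond to $\phi(x):=\iota(x+x\sigma)$. Since $\phi(x)=\phi(x\sigma)$, conjugation by $q$ takes each transposition of $\sigma$ to a generator of $P$. Thus $\sigma\in QPQ$. Every element of $G_i$ is a product of two such $\sigma$, whence $G_i\subseteq QPQPQ$.
\end{proof}

\begin{proposition}\label{Prop_sparse}
Let $n\ge4$ and $s\ge2$ be integers. Then $\mathcal B(n/2^{2s+1})$ lies in a product of at most $672(\log n)/s$ $2$-subgroups of $S_n$.
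\end{proposition}

\begin{proof}
First let $\Omega=\mathbb F_2^\nu$, and let $I_s$ be the set of elements of $\Sym(\Omega)$ of order at most $2$ which move at most $2^{\nu-2s}$ points. We claim that $I_s$ lies in a product of at most $56\nu/s$ $2$-subgroups. If $s>\nu/2$ then $I_s=\{1\}$. Otherwise take $\Omega_0$, $E$ and $Q$ as in Lemma \ref{Lem_workspace} and its proof, and let $\sigma\in I_s$.

A random $g\in\GL(\Omega)$ maps two given distinct points into one coset of $E$ with probability at most $2^{s-\nu}$. So we can choose $g$ for which this happens to at most $2^{\nu-3s-1}$ pairs of points of the support of $\sigma$. For each such pair, remove from $\sigma$ a transposition involving one of the two points. This gives $\sigma=\sigma_1\sigma_2$, where $\sigma_2$ is the product of the removed transpositions. As $\sigma_2$ moves at most $2^{\nu-3s}$ points, it lies in $I_{\lfloor3s/2\rfloor}$. The support of $\sigma_1^g$ meets each coset of $E$ at most once, so $\sigma_1^{gq}\in\Sym(\Omega_0)$ for some $q\in Q$. Therefore
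\[
I_s\subseteq\GL(\Omega)\,Q\,\Sym(\Omega_0)\,Q\,\GL(\Omega)\,I_{\lfloor3s/2\rfloor}.
\]
A group with a $BN$-pair and a finite Weyl group equals $BB^-B$, where $B^-$ is the Borel subgroup opposite to $B$ \cite[Theorem 3]{CGLMS}. In particular, $\GL(\Omega)$ is a product of three $2$-subgroups. So the first five factors on the right lie in a product of at most $10\nu/s+8\le14\nu/s$ $2$-subgroups. Since $\lfloor3s/2\rfloor\ge4s/3$ for $s\ge2$, the claim follows by iterating and summing a geometric series.

For general $n$, let $2^\nu\le n<2^{\nu+1}$. Split the $n$ points into four parts of size at most $2^{\nu-1}$, and enlarge each union of two parts to a set of size $2^\nu$. Every pair of points lies in one of these six sets. Hence an element of order at most $2$ in $\mathcal B(n/2^{2s+1})$ is a product of six elements, taken in a fixed order from the copies of $I_s$ on the six sets. An arbitrary element of $\mathcal B(n/2^{2s+1})$ is a product of two such elements. In total we use at most $12\cdot56\nu/s$ subgroups.
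\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th_layers}}]
Put $\lambda:=\log n$, $s:=\lfloor(\log\lambda)/20\rfloor$ and $\eta:=2^{-2s-1}/7$. Then $s\ge2$ for large $n$, and $\eta\ge\lambda^{-1/10}/14$. Let $X$ be given by Proposition \ref{Prop_large}. By Lemmas \ref{Lem_greedy} and \ref{Lem_doubling},
\[
S_n=X\,\Pi\,\mathcal B(n/2^{2s+1})\,\Pi',
\]
where $\Pi$ is a product of $O(\lambda^{19/20}\log\lambda)$ $2$-subgroups and $\Pi'$ is a product of $O(\log\lambda)$ $2$-subgroups. By Proposition \ref{Prop_sparse}, the remaining factor lies in a product of $O(\lambda/\log\lambda)$ $2$-subgroups.
\end{proof}

\section{Solvable cp-factorizations}\label{Sect_solv}

In this section we prove Theorems \ref{Th_main} and \ref{Th_Sylow}. The reduction to simple groups in \cite[Lemma 3.10]{GLMS} concatenates a factorization of $G/N$ with one of $N$, so the lengths add. We instead interleave the two factorizations, which replaces the sum by a maximum. For this we need factorizations of simple groups which survive twisting by automorphisms. We identify a non-abelian simple group with its group of inner automorphisms.

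\begin{definition}\label{Def_stable}
Let $T$ be a non-abelian simple group. A \emph{stable factorization} of $T$ of length $k$ is a sequence $M_1,\dots,M_k$ of $T$-conjugate subgroups of $\Aut(T)$ such that, with $B_i:=M_i\cap T$:
\begin{enumerate}
\item[(i)] $M_iT=\Aut(T)$ and $B_i$ is solvable;
\item[(ii)] $x_1B_1x_2B_2\cdots x_kB_k=x_1\cdots x_kT$ for all $x_1\in M_1,\dots,x_k\in M_k$.
\end{enumerate}
The least such $k$ is denoted by $\gst(T)$.
\end{definition}

In (ii) the left side is always contained in the right side. Repeating the last term of a stable factorization gives another one, so every length $k\ge\gst(T)$ occurs.

\subsection{Stable factorizations of simple groups}

The following crude bound will be used only for finitely many groups.

\begin{lemma}\label{Lem_exist}
Every non-abelian simple group $T$ satisfies $\gst(T)\le|T|$.
\end{lemma}

\begin{proof}
By a theorem of Guralnick \cite{Gu}, $T$ is generated by a Sylow $2$-subgroup and an involution. Hence it is generated by two Sylow $2$-subgroups. Let $M_1,M_2,\dots$ alternate between their normalizers in $\Aut(T)$. Condition (i) holds by the Frattini argument and the Odd Order Theorem. Given $x_i\in M_i$, put $X_j:=x_1B_1\cdots x_jB_j$. Then $X_jB_j=X_j$ and $X_{j+1}=X_jB_{j+1}x_{j+1}$. If $|X_{j+1}|=|X_j|$, then $X_j$ is invariant under right multiplication by $\langle B_j,B_{j+1}\rangle=T$. So $|X_j|$ increases strictly until it equals $|T|$.
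\end{proof}

\begin{lemma}\label{Lem_Lie}
If $T$ is a simple group of Lie type, then $\gst(T)\le3$.
\end{lemma}

\begin{proof}
Let $B=N_T(U)$ and $B^-=N_T(U^-)$ be the standard opposite Borel subgroups, where $U$ and $U^-$ are Sylow subgroups in the defining characteristic. Put $M_1=M_3:=N_{\Aut(T)}(U)$ and $M_2:=N_{\Aut(T)}(U^-)$. The standard diagonal, field and graph automorphisms generate a group $D$ which normalizes $U$ and $U^-$, and $\Aut(T)=TD$ by \cite[Theorem 2.5.1]{GLS}. Thus (i) holds and $M_i=DB_i$, so in (ii) we may assume that every $x_i$ lies in $D$. Then $x_1Bx_2B^-x_3B=x_1x_2x_3BB^-B$, and $BB^-B=T$ by \cite[Theorem 3]{CGLMS}.
\end{proof}

For $n\ge7$ we have $\Aut(A_n)=S_n$, and condition (ii) prescribes the parity of each factor. We control the parities with a transposition common to almost all the factors.

\begin{lemma}\label{Lem_parity}
Let $n\ge7$, let $M$ be a solvable subgroup of odd index in $S_n$, and let $t:=(n-1,n)$. Suppose that $S_{n-2}=J_1\cdots J_k$, where each $\langle J_i,t\rangle$ lies in a conjugate $M_i$ of $M$. Then $A_n$ has a stable factorization of length $k+4$ by conjugates of $M$.
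\end{lemma}

\begin{proof}
We begin with an observation from the proof of \cite[Lemma 3.5]{GLMS}. Suppose $2^j\le m<2^{j+1}$. Let $Q$ be generated by a cycle on the last $2^j$ points of $\{1,\dots,m\}$, and $Q'$ by a cycle on the first $2^j$ points. The two supports overlap and cover all points, so $S_m=S_{m-1}QQ'$. Applying this twice gives $S_n=S_{n-2}Q_1Q_2Q_3Q_4$ with $2$-subgroups $Q_j$. Choose conjugates $M_{k+j}$ of $M$ containing $Q_j$, for $1\le j\le4$. Since $M$ contains a Sylow $2$-subgroup of $S_n$, each $M_i$ contains three disjoint transpositions. In particular (i) holds, and the $M_i$ are conjugate under $A_n$.

Let $x_i\in M_i$, and let $g\in S_n$ have the parity of $x_1\cdots x_{k+4}$. The coset $x_iB_i$ consists of the elements of $M_i$ with the parity of $x_i$. Put $\Delta:=\{n-1,n\}$. There are $z_i\in M_i$, for $k<i\le k+4$, with $\Delta z_{k+1}\cdots z_{k+4}=\Delta g$. The pair $\Delta z_{k+1}\cdots z_{i-1}$ is fixed by one of the three transpositions in $M_i$. Multiplying $z_i$ on the left by this transposition if necessary, we may assume $z_i\in x_iB_i$.

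Now $g':=g(z_{k+1}\cdots z_{k+4})^{-1}$ lies in $S_{n-2}\times\langle t\rangle$ and has the parity of $x_1\cdots x_k$. Choose $z_i\in J_i$, for $i\le k$, with $z_1\cdots z_k\in\{g',g't\}$. Multiplying each $z_i$ by $t$ if necessary, we may assume $z_i\in x_iB_i$. As $t$ centralizes $S_{n-2}$, the product still lies in $\{g',g't\}$, and its parity shows that it is $g'$. This proves (ii).
\end{proof}

\begin{proposition}\label{Prop_An}
As $n\to\infty$ we have $\gst(A_n)\le\kappa\log n+O(\log n/\log\log n)$.
\end{proposition}

\begin{proof}
Let $d=4^j$ be the largest power of $4$ not exceeding $\log(n-2)$, and let $H\le S_d$ be the iterated wreath product of $j$ copies of $S_4$. Then $H$ is transitive and solvable, and $|H|=24^{(d-1)/3}$. Thus $h=(1-1/d)/\kappa$ and $(\log n)/h=\kappa\log n+O(1)$. Write $n=qd+r$ with $0\le r<d$, and set
\[
M:=(H\wr P_q)\times P_r\le S_n,
\]
where $P_i$ is a Sylow $2$-subgroup of $S_i$. The group $M$ is solvable. The $2$-part of $|H|$ is $2^{d-1}$, so Legendre's formula shows that $M$ has odd index in $S_n$.

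Apply Theorem \ref{Th_layers} to $S_{n-2}$. By Lemma \ref{Lem_parity}, it suffices to check for each factor $J$ that $\langle J,t\rangle$ lies in a conjugate of $M$. If $J$ is a $2$-group, this follows from Sylow's theorem. Otherwise $J$ is an $H$-layer with $q'\le q$ copies of $H$. Conjugate it onto $q'$ of the factors of the base group of $H\wr P_q$. If $q'<q$, we can at the same time send $t$ to a transposition in an unused factor. If $q'=q$, then $r\ge2$ and we can send $t$ to a transposition in $P_r$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th_Sylow}}]
A $2$-subgroup of $S_n$ has order less than $2^n$, while $n!/2\ge(n/e)^n$. So at least $\log(n/e)$ factors are needed. For the upper bound, take $d$ as in the last proof and let $H$ be a Sylow $2$-subgroup of $S_d$. Then $h=1-1/d$, so $(\log n)/h=\log n+O(1)$, and $H$-layers are $2$-groups. Theorem \ref{Th_layers} gives the result for $S_n$. For $A_n$, apply that theorem to $S_{n-2}$, use Lemma \ref{Lem_parity} with $M$ a Sylow $2$-subgroup of $S_n$, and take all $x_i=1$ in Definition \ref{Def_stable}(ii).
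\end{proof}

\subsection{Reduction to stable factorizations}

We write $B^{(r)}$ for the direct product of $r$ copies of a group $B$. The next lemma is the key step of the reduction.

\begin{lemma}\label{Lem_lift}
Let $T$ be a non-abelian simple group with a stable factorization $M_1,\dots,M_k$, and let $N=T^{(r)}$ be a normal subgroup of $G$. Suppose that $G=G_1\cdots G_k$, where the $G_i$ are conjugate subgroups containing $N$. Then $G=A_1\cdots A_k$ for conjugate subgroups $A_i$ with $A_iN=G_i$ and $A_i\cap N=B_i^{(r)}$.
\end{lemma}

\begin{proof}
Let $\varphi:G\to\Aut(N)=\Aut(T)\wr S_r$ be the conjugation action, and set
\[
L_i:=\varphi^{-1}(M_i\wr S_r),\qquad A_i:=G_i\cap L_i.
\]
By condition (i), $L_iN=G$ and $L_i\cap N=B_i^{(r)}$. Hence $A_i\cap N=B_i^{(r)}$, and $A_iN=G_i$ by Dedekind's law. If $M_i=M_1^{t_i}$ with $t_i\in T$, then $L_i=L_1^{n_i}$ with $n_i:=(t_i,\dots,t_i)\in N$. Since $G=L_1N$ and $N\le G_i$, we have $G_i=G_1^{l_i}$ for some $l_i\in L_1$. The element $l_in_i$ conjugates $G_1$ to $G_i$ and $L_1$ to $L_i$, so it conjugates $A_1$ to $A_i$.

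Every coset of $N$ has the form $a_1\cdots a_kN$ with $a_i\in A_i$. The set $A_1\cdots A_k$ contains
\[
a_1B_1^{(r)}\cdots a_kB_k^{(r)}=a_1\cdots a_k\prod_{i=1}^k\bigl(B_i^{(r)}\bigr)^{a_{i+1}\cdots a_k},
\]
so it suffices to show that the last product is $N$. Each of its factors is the direct product of its projections to the $r$ coordinates, so we may consider a single coordinate $j$.

The element $a_i$ acts on $N$ by applying some $x_{i,l}\in M_i$ to the $l$-th coordinate, for each $l$, and then permuting the coordinates by some $\pi_i\in S_r$. Define $j_i$ by $j_i\pi_i\cdots\pi_k=j$, and put $x_i:=x_{i,j_i}\in M_i$. The $j$-th projection of the product is then
\[
\prod_{i=1}^kB_i^{x_{i+1}\cdots x_k}=(x_1\cdots x_k)^{-1}x_1B_1\cdots x_kB_k,
\]
which equals $T$ by condition (ii).
\end{proof}

\begin{proposition}\label{Prop_max}
Let $k\ge1$, and suppose that $\gst(T)\le k$ for every non-abelian composition factor $T$ of $G$. Then $\gs(G)\le k$.
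\end{proposition}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being trivial. Let $N$ be a minimal normal subgroup. By induction, repeating a factor if necessary, $G=G_1\cdots G_k$ for conjugate subgroups $G_i\ge N$ with $G_i/N$ solvable. If $N$ is abelian, the $G_i$ are solvable. Otherwise apply Lemma \ref{Lem_lift}. Each $A_i$ is an extension of $B_i^{(r)}$ by $G_i/N$, and is therefore solvable.
\end{proof}

For the lower bound we use Dixon's theorem \cite{Di} that a solvable subgroup of $S_n$ has order at most $24^{(n-1)/3}$, which is less than $2^{n/\kappa}$.

\begin{proof}[\textbf{Proof of Theorem \ref{Th_main}}]
By the classification, all but finitely many non-abelian simple groups are of Lie type or are alternating of large degree. The upper bound therefore follows from Proposition \ref{Prop_max}, Lemmas \ref{Lem_exist} and \ref{Lem_Lie}, and Proposition \ref{Prop_An}. Here we use that $\log n/\log\log n$ is at least $1$ for $n\ge4$ and is increasing for large $n$.

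If all non-abelian composition factors are of Lie type, the same argument gives $\gs(G)\le3$. No group is a product of two conjugates of a proper subgroup, so equality holds when $G$ is non-solvable.

Finally, let $G$ be a product of $k$ solvable subgroups. If $a\le6$, then $\kappa\log a-1<1\le k$. If $a\ge7$, choose a chief factor isomorphic to $A_a^{(r)}$. The group induced on it by $G$ contains $A_a^{(r)}$, lies in $S_a\wr S_r\le S_{ar}$, and is a product of $k$ solvable subgroups. By Dixon's theorem,
\[
2^{kar/\kappa}\ge(a!/2)^r\ge(a/e)^{ar}.
\]
Hence $k\ge\kappa\log a-\kappa\log e>\kappa\log a-1$.
\end{proof}

\begin{remark}\label{Rem_explicit}
The proof of \cite[Lemma 3.5]{GLMS} shows that $S_{n-2}$ is a product of fewer than $4\log n$ $2$-subgroups. By Lemma \ref{Lem_parity}, $\gst(A_n)<4\log n+4$ for $n\ge7$. Since $A_5$ and $A_6$ are of Lie type, Proposition \ref{Prop_max} gives the explicit bound $\gs(G)<4\log a(G)+4$ for every $G$ with no sporadic composition factor.
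\end{remark}

\section{Nilpotent cp-factorizations}\label{Sect_nil}

In this section we prove Theorem \ref{Th_nil}. A Carter subgroup is a self-normalizing nilpotent subgroup. Every solvable group has one, and its image in any quotient is again a Carter subgroup. By \cite[Theorem 1.4]{GLMS}, a Carter subgroup $C$ of a solvable group $A$ satisfies
\begin{equation}\label{eq:Carter}
\gcp{C}(A)\le1+c_A\log|A:C|,\qquad c_A:=3/\log5 .
\end{equation}
The induction used there extends to all finite groups once the following case is settled.

\begin{lemma}\label{Lem_nil}
There is a universal constant $c$ with the following property. If $G$ has a non-abelian minimal normal subgroup $N$ with $G/N$ nilpotent, then $\gcp{C}(G)\le c\log|G:C|$ for some nilpotent $C\le G$.
\end{lemma}

\begin{proof}
Write $N=T^{(r)}$, take a stable factorization of $T$ of length $k:=\gst(T)$, and put $B:=B_1$. Apply Lemma \ref{Lem_lift} with all $G_i=G$. It shows that $G$ is a product of $k$ conjugates of a solvable subgroup $A$ with $AN=G$ and $A\cap N=B^{(r)}$. Let $C$ be a Carter subgroup of $A$. Since $A/(A\cap N)$ is nilpotent, $C(A\cap N)=A$. Thus
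\[
|A:C|\le|B|^r,\qquad|G:C|\ge|G:A|=|T:B|^r\ge2,
\]
and \eqref{eq:Carter} gives $\gcp{C}(G)\le k(1+c_A\log|A:C|)$.

If $T$ is not an alternating group of large degree, then $k=O(1)$ by Lemmas \ref{Lem_exist} and \ref{Lem_Lie}, and we are done. If $T=A_n$ with $n$ large, then $k=O(\log n)$ by Proposition \ref{Prop_An}, and $\log|B|\le n/\kappa$ by Dixon's theorem. Hence $\gcp{C}(G)=O(rn\log n)$, whereas $\log|G:C|\ge r\log|T:B|\ge\frac12rn\log n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th_nil}}]
Let $c_2:=\max\{c,c_A\}$, and use induction on $|G|$. By \eqref{eq:Carter} we may assume that $G$ is non-solvable. Let $N$ be a minimal normal subgroup of $G$. By induction there is a nilpotent subgroup $L/N$ of $G/N$ such that
\[
G=L^{g_1}\cdots L^{g_k},\qquad k\le1+c_2\log|G:L|.
\]
If $L=G$, then $N$ is non-abelian and Lemma \ref{Lem_nil} applies.

Otherwise, by induction, $L$ has a nilpotent subgroup $C$ with $\gcp{C}(L)\le1+c_2\log|L:C|$. The conjugates of $CN/N$ generate the nilpotent group $L/N$, so $CN=L$. As $N$ is normal in $G$, it follows that $G=C^{g_1}\cdots C^{g_{k-1}}L^{g_k}$. Therefore
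\[
\gcp{C}(G)\le k-1+\gcp{C}(L)\le1+c_2\log|G:C|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. Ab\'ert, \emph{Symmetric groups as products of abelian subgroups}, Bull. London Math. Soc. \textbf{34} (2002), 451--456.

\bibitem{BE} L. Babai and P. Erd\H{o}s, \emph{Representation of group elements as short products}, Ann. Discrete Math. \textbf{12} (1982), 27--30.

\bibitem{Be} V. E. Bene\v{s}, \emph{Mathematical theory of connecting networks and telephone traffic}, Academic Press, New York, 1965.

\bibitem{CGLMS} J. Cannon, M. Garonzi, D. Levy, A. Mar\'oti and I. I. Simion, \emph{Groups equal to a product of three conjugate subgroups}, Israel J. Math. \textbf{215} (2016), 31--52; arXiv:1501.05676.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.

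\bibitem{Di} J. D. Dixon, \emph{The Fitting subgroup of a linear solvable group}, J. Austral. Math. Soc. \textbf{7} (1967), 417--424.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{Probabilistic methods in group theory}, J. Analyse Math. \textbf{14} (1965), 127--138.

\bibitem{GLMS} M. Garonzi, D. Levy, A. Mar\'oti and I. I. Simion, \emph{Factorizations of finite groups by conjugate subgroups which are solvable or nilpotent}, arXiv:1501.05678; revised version in J. Algebra Appl. \textbf{16} (2017). Statement numbers refer to the arXiv version.

\bibitem{GLPS} N. Gill, N. Lifshitz, L. Pyber and E. Szab\'o, \emph{Initiating the proof of the Liebeck--Nikolov--Shalev conjecture}, arXiv:2408.07800.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{Gu} R. M. Guralnick, \emph{Generation of simple groups}, J. Algebra \textbf{103} (1986), 381--401.

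\bibitem{LNS} M. W. Liebeck, N. Nikolov and A. Shalev, \emph{A conjecture on product decompositions in simple groups}, Groups Geom. Dyn. \textbf{4} (2010), 799--812.

\bibitem{Lif} N. Lifshitz, \emph{Completing the proof of the Liebeck--Nikolov--Shalev conjecture}, arXiv:2408.10127.

\bibitem{Ma} B. Maurey, \emph{Construction de suites sym\'etriques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{288} (1979), A679--A681.

\bibitem{SW} D. Slepian and J. K. Wolf, \emph{Noiseless coding of correlated information sources}, IEEE Trans. Inform. Theory \textbf{19} (1973), 471--480.

\end{thebibliography}

\end{document}
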